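\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\I}{\mathcal{I}_f}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tail}{\mathrm{Tail}^{\ast}_{f'}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title[Nonlocal Harnack inequalities, uniformly in the order]{Harnack inequalities for nonlocal problems with Orlicz growth, uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

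\begin{document}

\begin{abstract}
We prove a Harnack inequality for fractional De Giorgi classes with Orlicz growth whose constant is independent of the order $s\in(0,1)$ and whose tail carries the optimal weight $s(1-s)$. For local minimizers we obtain a Harnack inequality without growth conditions, with a constant depending only on dimension and ellipticity. If $d\ge2$ and the growth function is doubling near the origin, the classical Harnack inequality holds uniformly in $s$ exactly when both the $\Delta_2$ and the $\nabla_2$ condition are satisfied.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to determine how the nonlocal Harnack inequality depends on the order of differentiability and on the growth function. Our starting point is the work \cite{CKW23} of Chaker, Kim and Weidner, which treats orders bounded away from zero and growth between two powers. We remove the first restriction, make the tail term smaller, and identify the role of the second restriction.

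We first fix the setting. Let $\Omega\subset\Rd$ be open and $s\in(0,1)$. A \emph{growth function} is a convex, strictly increasing, differentiable function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. For $p,q>1$ we consider the conditions
\[
(f_p)\quad pf(t)\le tf'(t),\qquad\qquad (f^q)\quad tf'(t)\le qf(t),\qquad\qquad t\ge0,
\]
which are quantitative forms of $\nabla_2$ and $\Delta_2$. We write $(f_p^q)$ if both hold. Given $\Lambda\ge1$ and a measurable symmetric function $k$ with $\Lambda^{-1}\le k\le\Lambda$, we study local minimizers of
\begin{equation}\label{eq:I}
\I(u;\Omega)=\frac{s(1-s)}2\iint_{(\Omega^c\times\Omega^c)^c}f\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{k(x,y)}{|x-y|^d}\dd y\dd x.
\end{equation}
This includes weak solutions to the related equations, see Remark~\ref{rem:weak}. Under $(f^q)$, local minimizers belong to a De Giorgi class $G(\Omega;q,c,s,f)$, see \cite{CKW22} and Definition~\ref{def:DG}. With $(f')^{-1}(y)=\inf\{t:f'(t)\ge y\}$, we set
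\begin{equation}\label{eq:tail}
\Tail(u;x_0,R)=R^s(f')^{-1}\left(s(1-s)R^s\int_{B_R(x_0)^c}f'\left(\frac{|u(y)|}{|y-x_0|^s}\right)\frac{\dd y}{|y-x_0|^{d+s}}\right).
\end{equation}

Our first result reads as follows.

\begin{theorem}\label{thm:DG}
Let $s\in(0,1)$, $1<p\le q$, $c>0$, and let $f$ satisfy $(f_p^q)$. If $u\in G(\Omega;q,c,s,f)$ is nonnegative in $B_R(x_0)\subset\Omega$, then
\begin{equation}\label{eq:harnack}
\sup_{B_{R/2}(x_0)}u\le C\Big(\inf_{B_{R/2}(x_0)}u+\Tail(u_-;x_0,R)\Big),
\end{equation}
where $C$ depends only on $d$, $p$, $q$ and $c$.
\end{theorem}

The main result of \cite{CKW23}, Theorem~1.1 there, is the same statement for $s\ge s_0>0$, with $C$ depending also on $s_0$ and with $1-s$ in place of $s(1-s)$ in \eqref{eq:tail}. The weight $s(1-s)$ is optimal, see Remark~\ref{rem:weight}.

For local minimizers we need neither $(f_p)$ nor $(f^q)$. Roughly speaking, the next theorem says that $t$ and $f'(t)$ can double together only a bounded number of times between the infimum and the supremum.

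\begin{theorem}\label{thm:min}
There is $N\in\mathbb N$, depending only on $d$ and $\Lambda$, with the following property. Let $s\in(0,1)$, let $f$ be any growth function, and let $u$ be a local minimizer of \eqref{eq:I} that is nonnegative in $B_R(x_0)\subset\Omega$. Assume that
\[
m_*=R^{-s}\Big(\inf_{B_{R/2}(x_0)}u+\Tail(8u_-;x_0,R)\Big)
\]
is finite, and put
\[
\kappa=\min\Big\{\frac1s,\ \sup_{t>m_*}\frac{f'(2^st)}{f'(t)}\Big\},\qquad
\Gamma(t)=2\sup\{\tau\ge0:f'(\tau)\le2\kappa f'(t)\},\qquad\Gamma(\infty)=\infty.
\]
Then, with $\Gamma^N$ denoting the $N$-th iterate of $\Gamma$,
\[
R^{-s}\sup_{B_{R/2}(x_0)}u\le\Gamma^N(m_*).
\]
\end{theorem}

The right-hand side is finite whenever $f'$ is unbounded. Local boundedness of $u$ is not assumed. We record three explicit cases.

\begin{corollary}\label{cor}
Let $s\in(0,1)$ and let $u$ be a local minimizer of \eqref{eq:I} that is nonnegative in $B_R=B_R(0)\subset\Omega$.
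\begin{enumerate}[(i)]
\item If $f(t)=t^p$ with $1<p<\infty$, then \eqref{eq:harnack} holds with the constant $C(d,\Lambda)^{p/(p-1)}$.
\item If $f$ satisfies $(f^q)$, then, with $C=C(d,\Lambda,q)$,
\[
f'\Big(\sup_{B_{R/2}}\frac u{R^s}\Big)\le Cf'\Big(\inf_{B_{R/2}}\frac u{R^s}\Big)+Cs(1-s)R^s\int_{B_R^c}f'\Big(\frac{u_-(y)}{|y|^s}\Big)\frac{\dd y}{|y|^{d+s}}.
\]
\item If $f$ satisfies $(f_p)$, then $\sup_{B_{R/2}}u\le(4^p/s)^{N/(p-1)}\big(\inf_{B_{R/2}}u+\Tail(8u_-;0,R)\big)$.
\end{enumerate}
\end{corollary}

A negative power of $s$ in (iii) cannot be avoided. To state this, let $H_f(s)\in[1,\infty]$ be the best constant in $\sup_{B_{1/2}}u\le H_f(s)\inf_{B_{1/2}}u$ among local minimizers in $B_1$, with $k\equiv1$, that are bounded and nonnegative in $\Rd$.

\begin{theorem}\label{thm:iff}
Let $d\ge2$ and let $f$ be a growth function with $\limsup_{t\to0}tf'(t)/f(t)<\infty$. Then
\[
\sup_{0<s<1}H_f(s)<\infty\quad\Longleftrightarrow\quad f\text{ satisfies }(f_p^q)\text{ for some }1<p\le q<\infty.
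\]
If $f$ satisfies $(f_p)$ for some $p>1$ but $(f^q)$ for no $q$, then $H_f(s)$ is finite for each $s$, and there is $\alpha>0$ such that $H_f(s)\ge s^{-\alpha}$ along a sequence $s\to0$.
\end{theorem}

For instance, the Harnack constant of $f(t)=e^{t^2}-1$ is unbounded as $s\to0$, although the constants of the powers $t^p$, $p\ge2$, are bounded uniformly in both $s$ and $p$. The assumption at the origin cannot be dropped, see Remark~\ref{rem:flat}; we do not classify the functions that violate it. Moreover, Theorem~\ref{thm:min} is false for De Giorgi classes, see Proposition~\ref{prop:DG}.

Let us comment on related work. Harnack inequalities with a tail term go back to Kassmann \cite{Kas11}. They were proved for $p$-growth in \cite{DCKP14} and for fractional De Giorgi classes in \cite{Coz17}. For Orlicz growth we refer to \cite{FZ23,BKS23,CKW23}, all of which assume $(f_p^q)$ and do not give uniformity as $s\to0$. For the fractional Laplacian, a constant independent of $s$ can be read off from the Poisson kernel, see \cite[Lemma~A.1]{JSW26}. In the local case, the rate in Corollary~\ref{cor}(i) is known to be the sharp one as $p\to1$, see \cite{MRS19}, and non-doubling growth with lower exponent above $d$ is studied in \cite{HHJ22}. Recently, Fang, Weidner and Zhang \cite{FWZ26} disproved the Harnack inequality for nonlocal double phase problems of fixed order. Like theirs, our counterexample has exterior data concentrated on a tiny ball, but it involves no coefficient.

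The proof in \cite{CKW23} compares both the supremum and the infimum with an average over a ball. For small $s$, a ball carries only a fraction of order $s$ of the interaction, so we compare them with the far field instead. The main tool is a De Giorgi lemma with two stages. In the first stage, $s^{-2}$ small steps driven by the far field reduce a level set to measure $\eps^{1/s^2}$. This is small enough for the usual iteration to converge, although the latter degenerates as $s\to0$. Truncation along barriers and the use of the interaction between positive and negative parts come from \cite{CCV11,Coz17}. Estimates of the tail by local quantities appear in \cite{DCKP14,KW24}, and the final selection of a point is of Krylov--Safonov type, cf.\ \cite{DT84}.

From \cite{CKW23} we use two results, both only for Theorem~\ref{thm:DG}. One is the main theorem quoted above. The other is \cite[Theorem~3.1]{CKW23}, by which functions in $G_+$ are locally bounded from above under $(f^q)$. The normalization $f(1)=1$ made there affects neither the classes nor the tails.

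\subsection*{Notation}
Balls without a center are centered at the origin. Suprema and infima of measurable functions are essential ones. Constants $C$ may change between occurrences and never depend on $s$.

\subsection*{Outline}
Section~\ref{sec:pre} contains definitions and elementary tools. The De Giorgi lemmas are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:weak}. In Section~\ref{sec:harnack} we deduce Theorems~\ref{thm:DG} and~\ref{thm:min} and Corollary~\ref{cor}. Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:iff} and further examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Properties of growth functions}
We put $g(t)=f'(t)$ for $t>0$ and $g(t)=0$ for $t\le0$. Then $g$ is nondecreasing and lower semicontinuous on $\R$, and positive and continuous on $(0,\infty)$. By convexity, $f(t)\le tg(t)\le f(2t)$. Under $(f_p)$ the function $t^{-p}f(t)$ is nondecreasing, and under $(f^q)$ the function $t^{-q}f(t)$ is nonincreasing. Hence, for $\lambda\ge1$ and $t>0$,
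\begin{align}
(f_p)&\ \Longrightarrow\ g(2\lambda t)\ge\tfrac12\lambda^{p-1}g(t),\label{eq:gp}\\
(f^q)&\ \Longrightarrow\ g(\lambda t)\le q\lambda^{q-1}g(t).\label{eq:gq}
\end{align}
The function $\Gamma$ from Theorem~\ref{thm:min} is nondecreasing and right-continuous. We will constantly use that $1\le\kappa\le1/s$ and
\begin{equation}\label{eq:Gamma}
\Gamma(t)\ge2t,\qquad g(\Gamma(t))\ge2\kappa g(t)\quad\text{if }\Gamma(t)<\infty.
\end{equation}
Moreover, \eqref{eq:gp} and \eqref{eq:gq} give
\begin{equation}\label{eq:Gammapq}
(f_p)\ \Longrightarrow\ \Gamma(t)\le4(4\kappa)^{1/(p-1)}t,\qquad\qquad(f^q)\ \Longrightarrow\ \kappa\le q2^{q-1}.
\end{equation}

\subsection{Minimizers and De Giorgi classes}
We abbreviate
\[
Dv=\frac{v(x)-v(y)}{|x-y|^s},\qquad\nu=\frac{s(1-s)}{|x-y|^{d+s}},\qquad\T(v;x,E)=\int_Eg\Big(\frac{v(y)}{|x-y|^s}\Big)\nu\dd y,
\]
and $\T(v;x)=\T(v;x,\Rd)$. We omit $\dd y\dd x$ in double integrals. Note that $\T$ only sees the positive part of $v$, and that
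\begin{equation}\label{eq:mass}
\int_{\{r_1\le|x-y|\le r_2\}}\nu\dd y=(1-s)|\partial B_1|(r_1^{-s}-r_2^{-s}).
\end{equation}

Let $V^{s,f}(\Omega|\Rd)$ be the set of measurable $u$ with $\int_\Omega f(|u|)+\I(u;\Omega)<\infty$. Such a function is a \emph{local minimizer} if $\I(u;\Omega)\le\I(v;\Omega)$ for all $v\in V^{s,f}(\Omega|\Rd)$ that agree with $u$ outside a compact subset of $\Omega$.

\begin{remark}\label{rem:weak}
Let $h$ be measurable with $|h(x,y,t)|\le\Lambda f'(|t|)$, and $\sign(t)h(x,y,t)\ge\Lambda^{-1}f'(|t|)$ for $t\ne0$. Suppose that $u\in V^{s,f}(\Omega|\Rd)$ is a weak solution, that is, $\iint h(x,y,Du)D\phi\,|x-y|^{-d}$ exists and vanishes for all $\phi\in V^{s,f}(\Omega|\Rd)$ with compact support in $\Omega$. Put $\sigma=\frac12(h(x,y,Du)-h(y,x,-Du))$. Let $k=|\sigma|/f'(|Du|)$ where $Du\neq0$, and $k=\Lambda$ elsewhere. Then $\sigma$ is a subgradient of $kf(|\cdot|)$ at $Du$. Testing with $(v-u)/2$ shows that $u$ is a local minimizer for this $k$.
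\end{remark}

\begin{definition}[\cite{CKW22,CKW23}]\label{def:DG}
A function $u\in V^{s,f}(\Omega|\Rd)$ belongs to $G_+(\Omega;q,c,s,f)$ if the following holds for all $B_R(z)\subset\Omega$, $0<r<R$ and $l\in\R$, where $w=(u-l)_+$ and $\theta=R/(R-r)$:
\begin{align*}
&(1-s)\int_{B_r(z)}\int_{B_r(z)}\frac{f(|Dw|)}{|x-y|^d}+(1-s)\int_{B_r(z)}\int_{\{u<l\}}f'\Big(\frac{l-u(y)}{|x-y|^s}\Big)\frac{w(x)}{|x-y|^{d+s}}\\
&\quad\le c\,\theta^q\int_{B_R(z)}f\Big(\frac w{R^s}\Big)+c\,\theta^{d+sq}\|w\|_{L^1(B_R(z))}(1-s)\int_{B_r(z)^c}f'\Big(\frac{w(y)}{|y-z|^s}\Big)\frac{\dd y}{|y-z|^{d+s}}.
\end{align*}
It belongs to $G(\Omega;q,c,s,f)$ if both $u$ and $-u$ belong to $G_+(\Omega;q,c,s,f)$.
\end{definition}

Let $\delta\ge0$ and $l\in\R$. We call $v$ a \emph{$\delta$-subminimizer above $l$} in a ball $B$ if $\I(v;B)<\infty$ and
\[
\I(v;B)\le\I(v-\phi;B)+\delta\int_B\phi
\]
for all bounded measurable $\phi$ with compact support in $B$ and $0\le\phi\le(v-l)_+$. This property passes to smaller balls and higher levels. If $u$ is a local minimizer, then $u$ and $-u$ are $0$-subminimizers above every level.

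The rescaling $v_{z,r}(x)=r^{-s}v(z+rx)$ preserves local minimizers and De Giorgi classes, with the same $f,\Lambda,q,c$. For $r\le1$ it maps $\delta$-subminimizers above $l$ to $\delta$-subminimizers above $r^{-s}l$. Furthermore,
\begin{equation}\label{eq:scale}
\T(v_{z,r};x,E)=r^s\,\T(v;z+rx,z+rE).
\end{equation}

\subsection{An averaging inequality}
The next lemma replaces the Sobolev and Poincar\'e inequalities. It rests on subdividing segments, as in \cite{BBM01}. For a bounded measurable function $\phi$ on a ball $B$, let
\[
P(e,\tau)=\int_{B\cap(B-e)}\big(|\phi(x+e)-\phi(x)|-\tau\big)_+\dd x,\qquad e\in\Rd,\ \tau\ge0.
\]
Since $B$ is convex, the triangle inequality gives
\begin{equation}\label{eq:subdiv}
P(ne,n\tau)\le nP(e,\tau),\qquad n\in\mathbb N.
\end{equation}

\begin{lemma}\label{lem:av}
For all $\rho>0$ and $\theta\ge0$,
\[
\iint_{B\times B,\ |x-y|<\rho}\big(|\phi(x)-\phi(y)|-2\theta\rho^s\big)_+\le\frac{4\rho^{d+s}}s\iint_{B\times B}\big(|\phi(x)-\phi(y)|-\theta|x-y|^s\big)_+\nu.
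\]
\end{lemma}

\begin{proof}
Let $S$ be the integral on the right and $U_r=B_r\setminus B_{r/2}$. If $n=2^i$ with $0\le i\le1/(1-s)$, then $n^{1-s}\le2$. Thus \eqref{eq:subdiv} yields $P(e,2\theta|e|^s)\le nP(e/n,\theta|e/n|^s)$, and
\[
\int_{U_r}P(e,2\theta|e|^s)\frac{\dd e}{|e|^{d+s}}\le2\int_{U_{r/n}}P(e,\theta|e|^s)\frac{\dd e}{|e|^{d+s}}.
\]
There are at least $1/(1-s)$ such $i$, and the annuli $U_{r/n}$ are disjoint. Hence the left-hand side is at most $2S/s$. We multiply by $r^{d+s}$ and sum over $r=2^{-j}\rho$, $j\ge0$.
\end{proof}

\section{Local upper bounds}\label{sec:upper}

Throughout this section, $l\in\R$, $a,b>0$, $\delta\ge0$, and $v$ satisfies
\begin{equation}\label{eq:setting}
v\le l+a+b\ \text{ in }B_1,\qquad T:=\delta+\sup_{x\in B_{1/2}}\T(v-l;x,B_1^c)<\infty.
\end{equation}
Let $\psi(x)=\min\{1,(4|x|-1)_+\}$. Let $\beta$ be the continuous function with $\beta(l)=0$ that has slope $1/(2a)$ on $(-\infty,l+a)$ and slope $1/(2b)$ on $(l+a,\infty)$. Then $\beta(l+a)=1/2$ and $\beta(v)\le1$ in $B_1$. Therefore
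\[
A_\lambda:=\{x\in B_1:\beta(v)-\psi>\lambda\}\subset B_{1/2}\cap\{v>l\},\qquad\lambda\ge0.
\]
For $0<h\le1$ we put $\omega(h)=\int_{B_2(x)}\min\{h,8|x-y|\}\,\nu\dd y$. Splitting at $|x-y|=h/8$, we find
\begin{equation}\label{eq:omega}
\omega(h)\le C(d)\,s\,h^{1-s}\log(16/h),\qquad\omega(h)\le\omega(1)\le C(d).
\end{equation}

We begin with a Caccioppoli inequality that needs no growth condition.

\begin{lemma}\label{lem:cacc}
Let $v$ be a $\delta$-subminimizer above $l$ in $B_1$ satisfying \eqref{eq:setting}. Let $\lambda\ge0$, $0<h\le1$ and $\phi=\min\{h,(\beta(v)-\psi-\lambda)_+\}\mathbf 1_{B_1}$. Then
\[
\iint g(Dv)\,(\phi(x)-\phi(y))_+\,\nu\le\Lambda^2\int_{A_\lambda}\big(\omega(h)\,g(8\bar b(x))+hT\big)\dd x,
\]
where $\bar b(x)=b$ if $v(x)\ge l+a$, and $\bar b(x)=\max\{a,b\}$ otherwise.
\end{lemma}

\begin{proof}
Let $0<\tau\le\min\{a,b\}$ and $v_\tau=v-\tau\phi$. Since $\tau\beta$ is $\frac12$-Lipschitz, we have $\tau\phi\le(v-l)_+$. Where $\phi(x)>\phi(y)$, convexity gives
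\[
f(|Dv_\tau|)-f(|Dv|)\le\tau\big(g(-Dv_\tau)-g(Dv_\tau)\big)D\phi.
\]
By symmetry and the subminimizing property,
\begin{equation}\label{eq:var}
\iint g(Dv_\tau)(\phi(x)-\phi(y))_+\nu\le\Lambda^2\iint g(-Dv_\tau)(\phi(x)-\phi(y))_+\nu+\Lambda\delta h|A_\lambda|.
\end{equation}
On the right, only pairs with $\phi(x)>\phi(y)$ and $v_\tau(x)<v_\tau(y)$ contribute. For these, $x\in A_\lambda$ and $v_\tau(x)\ge l$. Thus the pairs with $y\notin B_1$ contribute at most $h(T-\delta)|A_\lambda|$ to the integral.

If $y\in B_1$, then
\begin{equation}\label{eq:pair}
0<\phi(x)-\phi(y)\le\beta(v(x))-\beta(v(y))+\min\{1,4|x-y|\}.
\end{equation}
Hence $\beta(v(y))-\beta(v(x))\le4|x-y|^s$, which gives $-Dv\le8\bar b(x)$. Moreover, $v(x)-v(y)<\tau(\phi(x)-\phi(y))$, so that $\beta(v(x))-\beta(v(y))\le\frac12(\phi(x)-\phi(y))$. By \eqref{eq:pair} again,
\[
\phi(x)-\phi(y)\le\min\{h,8|x-y|\}\le8|x-y|^s.
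\]
Consequently, these pairs contribute at most $\omega(h)\int_{A_\lambda}g(8\bar b+8\tau)$. We let $\tau\to0$ in \eqref{eq:var} and apply Fatou's lemma on the left.
\end{proof}

The following De Giorgi lemma is the key to the uniformity in $s$. Alternative (ii) contains no assumption on the measure of a level set.

\begin{lemma}\label{lem:DG}
For $\Theta\ge1$ there are $\eps\in(0,1)$ and $K\ge1$, depending only on $d,\Lambda,\Theta$, with the following property. Let $v$ be a $\delta$-subminimizer above $l$ in $B_1$ satisfying \eqref{eq:setting}, where
\[
a\le b,\qquad g(8b)+T\le\Theta s^{-1}g(8a).
\]
Then $v\le l+a$ in $B_{1/4}$, provided that one of the following holds:
\begin{enumerate}[(i)]
\item $|\{v>l\}\cap B_1|\le\eps^{1/s^2}|B_1|$;
\item $\T(l-v;x)\ge K\big(\sqrt s\,g(8b)+T\big)$ for all $x\in B_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $|A_{1/4}|\le\eps^{1/s^2}|B_1|$ implies $|A_{1/2}|=0$, and hence the assertion. This settles (i).

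Let $\lambda_j=\frac12-2^{-j-2}$ and $h_j=\lambda_{j+1}-\lambda_j=2^{-j-3}$, and let $\phi$ be the function from Lemma~\ref{lem:cacc} for $\lambda_j$ and $h_j$. If $x,y\in B_1$ and $\phi(x)-\phi(y)>8|x-y|^s$, then $Dv>8a$ by \eqref{eq:pair}, because $a\le b$. Thus Lemma~\ref{lem:cacc} gives
\[
\iint_{B_1\times B_1}\big(|\phi(x)-\phi(y)|-8|x-y|^s\big)_+\nu\le Cs^{-1}|A_{\lambda_j}|.
\]
Define $\rho_j$ by $\rho_j^s=\eta s^22^{-d/s}2^{-j}$, where $\eta\le2^{-8}$. Then $\rho_j\le1/2$ and $16\rho_j^s\le h_j/2$. Suppose that
\begin{equation}\label{eq:ind}
|A_{\lambda_j}|\le\tfrac12|B_{\rho_j}|.
\end{equation}
For $x\in A_{\lambda_{j+1}}$ we have $\phi(x)=h_j$, while $\phi$ vanishes on at least half of $B_{\rho_j}(x)\subset B_1$. Lemma~\ref{lem:av} therefore yields
\[
|A_{\lambda_{j+1}}|\le Cs^{-2}2^j\rho_j^s|A_{\lambda_j}|=C\eta2^{-d/s}|A_{\lambda_j}|.
\]
Fix $\eta$ with $C\eta\le1$. Since $|B_{\rho_{j+1}}|=2^{-d/s}|B_{\rho_j}|$, we obtain \eqref{eq:ind} for $j+1$. Finally, $s\ge2^{-1/s}$ implies $\rho_0^d\ge(\eta2^{-d-2})^{d/s^2}$. Hence \eqref{eq:ind} holds for $j=0$ if $\eps=\frac12(\eta2^{-d-2})^d$, and $|A_{1/2}|=0$ follows.

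\emph{Step 2.} Assume (ii). Let $n=\lceil s^{-2}\rceil$ and $h=1/(4n)$. By \eqref{eq:omega}, $\omega(h)\le C\sqrt s\,h$. On the left-hand side of Lemma~\ref{lem:cacc} we keep only the pairs with $x\in A_{\lambda+h}$ and $v(y)<l$. For these, $\phi(x)-\phi(y)=h$ and $v(x)>l$, so that
\[
\int_{A_{\lambda+h}}\T(l-v;x)\dd x\le C\big(\sqrt s\,g(8b)+T\big)|A_\lambda|.
\]
Thus $|A_{\lambda+h}|\le(C/K)|A_\lambda|$ for all $\lambda\ge0$. With $K=C/\eps$, after $n$ steps we get $|A_{1/4}|\le\eps^n|B_1|$, and Step~1 applies.
\end{proof}

Alternative (ii) has a counterpart in De Giorgi classes.

\begin{lemma}\label{lem:DGclass}
Let $s\le1/2$ and assume $(f_p^q)$. For $\Theta\ge1$ there is $K=K(d,q,c,\Theta)$ with the following property. Let $v\in G_+(B_1;q,c,s,f)$ satisfy \eqref{eq:setting}, where $a\le b\le\Theta a$ and $T\le\Theta g(8a)$. If condition (ii) of Lemma~\ref{lem:DG} holds with this $K$, then $v\le l+a$ in $B_{1/4}$.
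\end{lemma}

\begin{proof}
Let $\lambda\ge l$, $w=(v-\lambda)_+$ and $B_{2r}(z)\subset B_{1/2}$. We use Definition~\ref{def:DG} with $R=2r$, drop the first term and multiply by $s$. In $B_1$ we have $w\le a+b$, and $g((a+b)r^{-s})\le Cr^{-s(q-1)}g(a)$ by \eqref{eq:gq}. We split the tail at $\partial B_1$ and use $f(t)\le tg(t)$ and $f'(0)=0$. This gives
\[
\int_{B_r(z)}w(x)\T(\lambda-v;x)\dd x\le CF(r)\int_{B_{2r}(z)}w,\qquad F(r)=sr^{-sq}\log(2/r)\,g(a)+T.
\]
If $\rho+3r\le1/2$, integration over $z\in B_{\rho+r}$ yields
\begin{equation}\label{eq:class}
\int_{B_\rho}w(x)\T(\lambda-v;x)\dd x\le CF(r)\int_{B_{\rho+3r}}w.
\end{equation}
Set $\lambda_j=l+(1-2^{-j})a$, $R_j=\frac14+2^{-j-3}$ and $Y_j=a^{-1}\int_{B_{R_j}}(v-\lambda_j)_+$.

First, let $n=\lceil s^{-2}\rceil$ and $r=1/(24n)$, so that $F(r)\le C(\sqrt s\,g(a)+T)$. Applying \eqref{eq:class} $n$ times with $\lambda=l$ and using (ii), we obtain
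\begin{equation}\label{eq:Y0}
Y_0\le C(C/K)^n.
\end{equation}

Next, let $Q=2^{2q+1}$ and $\rho_j^s=\eta sQ^{-d/s}Q^{-j}$ with $\eta\le1/16$. Then $\rho_j\le R_j-R_{j+1}$. Suppose that $Y_j\le2^{-j-3}|B_{\rho_j}|$, and let $x\in B_{R_{j+1}}$. By Chebyshev's inequality, $\lambda_{j+1}-v\ge2^{-j-2}a$ on at least half of $B_{\rho_j}(x)$. Therefore
\[
\T(\lambda_{j+1}-v;x)\ge C^{-1}s\rho_j^{-s}2^{-jq}g(a).
\]
For $3r=R_j-R_{j+1}$ we have $F(r)\le C2^{j(q+1)}g(a)$, and \eqref{eq:class} gives
\[
Y_{j+1}\le Cs^{-1}Q^j\rho_j^sY_j=C\eta Q^{-d/s}Y_j\le2^{-j-4}|B_{\rho_{j+1}}|,
\]
once $\eta$ is fixed with $C\eta\le1/2$. As in the previous proof, $|B_{\rho_0}|/8\ge C^{-1/s^2}$. By \eqref{eq:Y0}, the induction starts if $K$ is large, independently of $s$. Hence $Y_j\to0$.
\end{proof}

\section{Weak Harnack and tail estimates}\label{sec:weak}

In this section $u$, $m_*$, $\kappa$ and $\Gamma$ are as in Theorem~\ref{thm:min}, with $x_0=0$ and $R=1$. We fix $m>m_*$ and put $m_j=\Gamma^j(m)$. The parameter $s_1\in(0,1/2]$ will be chosen in Section~\ref{sec:harnack}.

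If $B_r(z)\subset B_{3/4}$, $t>0$ and $x\in B_{1/2}$, then
\begin{equation}\label{eq:neg}
\T(t-u_{z,r};x,B_1^c)\le C(d)\big((1-s)g(4t)+g(m)\big).
\end{equation}
To see this, use $g(\xi+\zeta)\le g(2\xi)+g(2\zeta)$. The part containing $t$ is estimated by \eqref{eq:mass}. Since $|z+rx-y|\ge|y|/4$ for $y\notin B_1$, the other part is, by \eqref{eq:scale}, at most
\[
Cs(1-s)\int_{B_1^c}g\Big(\frac{8u_-(y)}{|y|^s}\Big)\frac{\dd y}{|y|^{d+s}}\le Cg(m).
\]

\begin{lemma}\label{lem:low}
There are $\eps_1\in(0,1)$ and $K_1\ge1$, depending only on $d$ and $\Lambda$, with the following property. If $B_r(z)\subset B_{3/4}$ and $t\ge m$, then each of the following conditions implies $u_{z,r}\ge t$ in $B_{1/4}$:
\begin{enumerate}[(i)]
\item $|\{u_{z,r}<2t\}\cap B_1|\le\eps_1^{1/s^2}|B_1|$;
\item $\T(u_{z,r}-2t;x)\ge K_1g(8t)$ for all $x\in B_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:DG} to $v=-u_{z,r}$ with $l=-2t$, $a=b=t$ and $\delta=0$. By \eqref{eq:neg}, $T\le Cg(8t)$.
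\end{proof}

Next, we prove a growth lemma.

\begin{lemma}\label{lem:growth}
Assume $\kappa s\ge s_1$ and let $\gamma\in(0,1)$. There is $n=n(d,\Lambda,\gamma,s_1)$ such that, for $B_r(z)\subset B_{3/4}$ and $t\ge m$,
\[
|\{u_{z,r}\ge\Gamma^n(t)\}\cap B_{1/4}|\ge\gamma|B_{1/4}|\quad\Longrightarrow\quad u_{z,r}\ge t\ \text{ in }B_{1/16}.
\]
\end{lemma}

\begin{proof}
Write $\tilde u=u_{z,r}$. The hypothesis forces $\Gamma^n(t)<\infty$. Let $n_1=n_1(d,\Lambda,\gamma)\ge3$ be a large integer and $n\ge n_1(n_1+1)$.

\emph{Case 1: $s>1-1/n_1$.} Put $t_i=\Gamma^{in_1}(t)$ and choose $i\in\{1,\dots,n_1\}$ with
\begin{equation}\label{eq:slab}
|\{t_i<\tilde u<t_{i+1}\}\cap B_1|\le|B_1|/n_1.
\end{equation}
We apply Lemma~\ref{lem:cacc} to $v=-\tilde u$ with
\[
l=-t_{i+1},\qquad a=t_{i+1}-t_i\ge t_{i+1}/2,\qquad b=t_i,\qquad\delta=\lambda=0,\qquad h=1/2.
\]
By \eqref{eq:Gamma}, $g(m)\le g(8b)\le2^{3-n_1}g(8a)$. Thus $T\le Cg(8a)/n_1$ by \eqref{eq:neg}. On $A_0$ we have $\bar b=b$ outside the set in \eqref{eq:slab}. Hence the right-hand side in Lemma~\ref{lem:cacc} is at most $Cg(8a)/n_1$. In $B_{1/4}$ we have $\phi=\frac1{2a}\min\{a,(v-l)_+\}$, so there $D\phi>4$ implies $Dv>8a$. Consequently,
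\[
\iint_{B_{1/4}\times B_{1/4}}\big(|\phi(x)-\phi(y)|-4|x-y|^s\big)_+\nu\le C/n_1.
\]
Let $E=\{\tilde u\le t_i\}\cap B_{1/4}$. Then $\phi=1/2$ on $E$ and $\phi=0$ on $\{\tilde u\ge t_{i+1}\}$. We use Lemma~\ref{lem:av} with $\rho=2^{-10}$, for which $8\rho^s\le1/4$. Together with \eqref{eq:slab}, it gives
\[
\iint_{B_{1/4}\times B_{1/4},\ |x-y|<\rho}|\mathbf 1_E(x)-\mathbf 1_E(y)|\le C/n_1.
\]
By \eqref{eq:subdiv} with $\tau=0$, the restriction $|x-y|<\rho$ can be removed at the cost of a dimensional factor. Thus $|E|\,|B_{1/4}\setminus E|\le C/n_1$, and $|E|\le C/(\gamma n_1)$. We fix $n_1$ so large that this implies $|E|\le\eps_1^4|B_{1/4}|$. Then Lemma~\ref{lem:low}(i), applied in $B_{r/4}(z)$ with the level $4^st$, proves the claim.

\emph{Case 2: $s\le1-1/n_1$.} For $x\in B_{1/2}$, the hypothesis and \eqref{eq:Gamma} give
\[
\T(\tilde u-2t;x)\ge\frac s{n_1}\gamma|B_{1/4}|\,g(\Gamma^{n-1}(t))\ge\frac{s_1}{n_1}\gamma|B_{1/4}|\,2^{n-4}g(8t).
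\]
For large $n$, Lemma~\ref{lem:low}(ii) applies.
\end{proof}

Iterating the growth lemma yields a weak Harnack estimate in terms of level sets.

\begin{lemma}\label{lem:whi}
Assume $\kappa s\ge s_1$ and let $\gamma\in(0,1)$. There is $C=C(d,\Lambda,\gamma,s_1)$ such that, for $z\in B_{5/8}$, $r\le1/32$ and $j\ge C\log(1/r)$,
\[
|\{u_{z,r}\ge m_j\}\cap B_1|<\gamma|B_1|.
\]
\end{lemma}

\begin{proof}
We may assume $\gamma\le8^{-d}$. Let $n$ be as in Lemma~\ref{lem:growth}. For $z\in B_{5/8}$ and $\rho\le1/8$, call $(z,\rho,i)$ \emph{dense} if $|\{u_{z,\rho}\ge m_i\}\cap B_{1/4}|\ge\gamma|B_{1/4}|$. If this holds and $i>n$, then $u\ge\rho^sm_{i-n}$ in $B_{\rho/16}(z)$. Hence $(z',\rho',i-n-1)$ is dense whenever $z'\in B_{5/8}$, $|z'-z|\le\rho/8$ and $\rho\le\rho'\le\min\{2\rho,1/8\}$.

If the assertion fails, then $(z,4r,j-2)$ is dense. In at most $C(d)\log(1/r)$ steps we can increase the radius to $1/8$ and move the center to any $z'\in B_{1/2}$. If $j/\log(1/r)$ is large enough, all the triples $(z',1/8,n+4)$ are therefore dense. Then $u\ge m_4/8\ge2m$ in $B_{1/2}$, contradicting $\inf_{B_{1/2}}u<m$.
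\end{proof}

The tail estimate holds without any restriction on $\kappa s$.

\begin{lemma}\label{lem:tail}
There is $C=C(d,\Lambda,s_1)$ such that, for $z\in B_{9/16}$, $r\le1/32$ and $j\ge C\log(1/r)$ with $m_j<\infty$,
\[
\T(u_{z,r}-m_j;x,B_1^c)\le g(m_j)\qquad\text{for all }x\in B_{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails at some $x\in B_{1/2}$.

\emph{Case 1: $\kappa s\ge s_1$.} We cover $B_1^c$ by $C(d)$ sets $S_e=\{y\in B_1^c:|y/|y|-e|\le1/8\}$ with $|e|=1$. For one of them, $\T(u_{z,r}-m_j;x,S_e)\ge g(m_j)/C$. If $y\in S_e$ and $x'\in B_{1/8}(3e/4)$, then
\[
|x'-y|\le|y|-\tfrac34+\tfrac18+\tfrac18\le|x-y|.
\]
The integrand of $\T$ is nonincreasing in the distance, so $\T(u_{z,r}-m_j;x')\ge g(m_j)/C$ for all such $x'$. Let $z'=z+3re/4\in B_{5/8}$. By \eqref{eq:scale} and \eqref{eq:Gamma}, condition (ii) of Lemma~\ref{lem:low} holds in $B_{r/4}(z')$ with $t=m_{j-n}$ for some $n=n(d,\Lambda)$. Hence $u_{z',r/4}\ge m_{j-n}$ in $B_{1/4}$. This contradicts Lemma~\ref{lem:whi} with $\gamma=4^{-d}$ if $j/\log(1/r)$ is large.

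\emph{Case 2: $\kappa s<s_1$.} Now $\kappa<1/s$, so $g(2^st)\le\kappa g(t)$ for all $t\ge m$. Let $\bar x=z+rx$, $i=\lceil\log_2(4/r)\rceil$ and
\[
E=\{y\notin B_r(z):u(y)-r^sm_j\ge2^im|\bar x-y|^s\}.
\]
By \eqref{eq:mass}, $r^s\T(u-r^sm_j;\bar x,B_r(z)^c\setminus E)\le Cg(m_i)\le g(m_j)/2$ if $j-i$ is large. Hence $\T(u-r^sm_j;\bar x,E)\ge g(m_j)/2$ by \eqref{eq:scale}. For $x'\in B_{3/4}$ and $y\in E$ we have $|x'-y|\le2^i|\bar x-y|$. With $j'=j-i(d+2)$, it follows that
\[
\T(u-m_{j'};x')\ge\T(u-r^sm_j;x',E)\ge\kappa^{-i}2^{-i(d+1)-1}g(m_j)\ge g(m_{j'}).
\]
If $j'$ is large, Lemma~\ref{lem:low}(ii) applies with $t=8m$ in each ball $B_{1/4}(z')$, $z'\in B_{1/2}$. Thus $u\ge2m$ in $B_{1/2}$, which is again a contradiction.
\end{proof}

\section{Harnack inequality}\label{sec:harnack}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
By scaling, we may work in the setting of Section~\ref{sec:weak}. Since $\Gamma$ is right-continuous, it suffices to prove $\sup_{B_{1/2}}u\le m_N$.

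\emph{Step 1: bounded approximations.} Let $B=B_{3/4}$ and $\delta=g(m)$. For $n\in\mathbb N$, let $v_n$ minimize $\I(v;B)-\delta\int_Bv$ among all $v$ with
\[
0\le v\le\min\{u,n\}\ \text{ in }B,\qquad v=\min\{u,n\}\ \text{ in }B^c.
\]
A minimizer exists because this set is weakly compact in $L^1(B)$, and the functional is convex and, by Fatou's lemma, lower semicontinuous. By construction, $v_n$ is a $\delta$-subminimizer above $0$ in $B$. Comparison with $\min\{u,n\}$ gives
\[
\I(v_n;B)+\delta\int_B(u-v_n)\le\I(u;B)+\delta\int_B(u-n)_+.
\]
We claim that $v_n\to u$ in $L^1(B)$. Otherwise $\int_B(u-v_n)\ge\sigma>0$ along a subsequence. Since $0\le v_n\le u\in L^1(B)$, the Dunford--Pettis theorem and Mazur's lemma give convex combinations of its tails that converge a.e.\ to a function $v_\infty$, with $v_\infty=u$ in $B^c$ and $0\le v_\infty\le u$ in $B$. By convexity and Fatou's lemma, $\I(v_\infty;B)+\delta\sigma\le\I(u;B)$. This contradicts the minimality of $u$.

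It remains to prove $\sup_{B_{1/2}}v\le m_N$ for $v=v_n$. We will use that $v\le u$ in $\Rd$ and that $v$ is bounded in $B$.

\emph{Step 2: constants and levels.} Let $\eps,K$ be the constants of Lemma~\ref{lem:DG} for $\Theta=4$. Fix $s_1,\eta\in(0,1/2]$ with
\begin{equation}\label{eq:s1}
K(2s_1^{1/4}+2\eta)+\eta\le|\partial B_1|/8.
\end{equation}
We need a finer sequence of levels than $m_j$. Put
\[
O(t)=\sup\{\tau\ge0:g(\tau)\le2\kappa^{1/4}g(t)\},\qquad\Gamma_0(t)=t+\tfrac18O(t/16),\qquad\ell_j=\Gamma_0^j(m),
\]
where $O(\infty)=\infty$. Then $\frac{129}{128}t\le\Gamma_0(t)\le\Gamma(t)$. If $(129/128)^{n'}\ge16$, then $\Gamma_0^{2n'+1}\ge2O$. Also $2O^4\ge\Gamma$, where $O^4$ is the fourth iterate. Thus there is an absolute constant $n_0$ with
\begin{equation}\label{eq:levels}
m_{\lfloor j/n_0\rfloor}\le\ell_j\le m_j.
\end{equation}

\emph{Step 3: selection of a ball.} Let $N\ge17$ and suppose that $\sup_{B_{1/2}}v>m_N$. Put $r_j=j^{-2}$, $R_N=1/2$ and $R_{j+1}=R_j+r_j$, so that $R_j\le9/16$. Since $v$ is bounded in $B$ and $r_j^s\ell_j\to\infty$, there is a largest $j\ge N$ with $\sup_{B_{R_j}}v>r_j^s\ell_j$. Write $r=r_j$ and $\ell=\ell_j<\infty$. For a suitable $z\in B_{R_j}$, the function $\tilde v=v_{z,r}$ satisfies
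\begin{equation}\label{eq:selected}
\sup_{B_{1/4}}\tilde v>\ell,\qquad\tilde v\le\ell_{j+1}\ \text{ in }B_1.
\end{equation}
Set $a=\ell/128$, $l=\ell-a$ and $b=\ell_{j+1}-\ell\ge a$. If $\ell_{j+1}=\infty$, take instead any $b\ge a$ with $\tilde v\le\ell+b$ in $B_1$. In both cases,
\begin{equation}\label{eq:b}
g(8b)\le2\kappa^{1/4}g(8a)\le2s^{-1/4}g(8a).
\end{equation}
Let $i=\lfloor\sqrt j\rfloor$. If $N=N(d,\Lambda)$ is large, then \eqref{eq:levels} and \eqref{eq:Gamma} give
\[
m_i\le\ell/4,\qquad g(m_i)\le\eta\,g(8a).
\]
Since $\log(1/r)=2\log j$, we may also assume that $i$ is an admissible index in Lemma~\ref{lem:tail}, and in Lemma~\ref{lem:whi} with $\gamma=\eps^{1/s_1^2}$. As $\tilde v-l\le u_{z,r}-m_i$, the quantity $T$ from \eqref{eq:setting} satisfies
\begin{equation}\label{eq:T}
T\le\delta+g(m_i)\le2\eta\,g(8a).
\end{equation}
In particular, $g(8b)+T\le4s^{-1}g(8a)$.

\emph{Step 4: conclusion.} We verify one of the alternatives of Lemma~\ref{lem:DG} for $\tilde v$. If $s\ge s_1$, then $\kappa s\ge s_1$. Since $\{\tilde v>l\}\subset\{u_{z,r}\ge m_i\}$, Lemma~\ref{lem:whi} gives (i).

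Let $s<s_1$ and $x\in B_{1/2}$. The set $S=\{y:2\le|x-y|\le4^{1/s}\}$ lies in $B_1^c$, and $\int_S\nu\dd y\ge|\partial B_1|/8$ by \eqref{eq:mass}. If $\tilde v(y)\le\ell/2$, then $l-\tilde v(y)\ge\ell/4$. Otherwise $u_{z,r}(y)-m_i\ge\ell/4$. Since $|x-y|^s\le4$ on $S$ and $\ell/16=8a$, we obtain
\[
\T(l-\tilde v;x)+\T(u_{z,r}-m_i;x,B_1^c)\ge\tfrac18|\partial B_1|\,g(8a).
\]
The second term is at most $\eta g(8a)$ by Lemma~\ref{lem:tail}. Thus \eqref{eq:s1}, \eqref{eq:b} and \eqref{eq:T} give (ii).

In both cases, $\tilde v\le l+a=\ell$ in $B_{1/4}$, contrary to \eqref{eq:selected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DG}]
Let $x_0=0$ and $R=1$. We may assume that the tail is finite, and we define $m_*,\kappa,\Gamma$ as in Theorem~\ref{thm:min}. By \eqref{eq:Gammapq}, we have $\kappa\le q2^{q-1}$ and $\Gamma(t)\le C_0t$ with $C_0=C_0(p,q)$. Let $K$ be the constant of Lemma~\ref{lem:DGclass} for $\Theta=128C_0$. Choose $s_1$ and $\eta$ by \eqref{eq:s1}, and put $s_0=s_1/(q2^q)$.

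For $s\ge s_0$ the result follows from \cite[Theorem~1.1]{CKW23}, since by \eqref{eq:gp} the two tails are comparable with a constant depending on $p$ and $s_0$.

Let $s<s_0$, so that $\kappa s<s_1$. We follow the previous proof, with constants now depending on $d,p,q,c$. Estimate \eqref{eq:neg} does not use minimality. Lemma~\ref{lem:low}(ii) holds for $u$, with Lemma~\ref{lem:DGclass} in place of Lemma~\ref{lem:DG}. Lemma~\ref{lem:tail} holds as well, because only its Case~2 occurs, and this case relies on Lemma~\ref{lem:low}(ii) alone.

By \cite[Theorem~3.1]{CKW23}, $u$ is bounded in $B_{3/4}$. We can therefore carry out Step~3 with $v=u$ and $\delta=0$. We have $b\le\ell_{j+1}\le\Theta a$, and \eqref{eq:T} holds. Since $s<s_1$, Step~4 verifies alternative (ii) without using Lemma~\ref{lem:whi}. Now Lemma~\ref{lem:DGclass} contradicts \eqref{eq:selected}. Hence $\sup_{B_{1/2}}u\le C_0^Nm_*$. Finally, $\Tail(8u_-;0,1)\le C\,\Tail(u_-;0,1)$ by \eqref{eq:gp} and \eqref{eq:gq}.
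\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (iii) follows from \eqref{eq:Gammapq} and $\kappa\le1/s$. For (i), we use $\kappa\le2^{p-1}$ instead, together with the homogeneity of the tail. For (ii), put $f'(\infty)=\sup f'$. By \eqref{eq:gq} and \eqref{eq:Gammapq}, $f'(\Gamma(t))\le C(q)f'(t)$. Hence $f'(R^{-s}\sup_{B_{R/2}}u)\le Cf'(m_*)$, and this is trivially true if $m_*=\infty$. We conclude by \eqref{eq:gq} and $f'((f')^{-1}(y))\le\max\{y,f'(0)\}$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

In this section $k\equiv1$. If $0\le\chi\le M$ and $\I(\chi;B_1)<\infty$, then $\I(\cdot\,;B_1)$ has a minimizer with exterior datum $\chi$ and values in $[0,M]$. This follows from truncation and the compactness argument in Step~1 above.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The upper bounds for $H_f$ follow from Theorem~\ref{thm:min} and \eqref{eq:Gammapq}. Two cases remain.

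\medskip
\emph{Case A: $(f_p)$ fails for every $p>1$.} We show that $H_f(s)=\infty$ for every $s$. Choose $t_j>0$ with $t_jf'(t_j)/f(t_j)=1+\eps_j\to1$, and put $f_j(t)=f(t_jt)/f(t_j)$. By convexity, $f_j(t)\le t$ on $[0,1]$, and $f_j(t)\ge(t-\eps_j)_+$ for all $t\ge0$.

Let $\chi(x)=\min\{1,(x_1)_+\}$, so that $|D\chi|\le1$. Let $0\le u_j\le1$ minimize $\mathcal I_{f_j}(\cdot\,;B_1)$ with datum $\chi$. Then $t_ju_j$ minimizes $\I(\cdot\,;B_1)$. A subsequence of $u_j$ converges weakly in $L^1(B_1)$ to some $u$, which we extend by $\chi$. With $Q=(B_1^c\times B_1^c)^c$, lower semicontinuity gives
\[
\iint_Q|u(x)-u(y)|\,\nu\le\iint_Q|\chi(x)-\chi(y)|\,\nu=\iint_Q(u(x)-u(y))\sign(x_1-y_1)\,\nu.
\]
The equality is the usual calibration of half-spaces, cf.\ \cite{Cab20}: the contribution of $u-\chi$ over $\{|x-y|>\eps\}$ vanishes by oddness, for every $\eps>0$. Hence $(u(x)-u(y))(x_1-y_1)\ge0$ a.e.\ in $Q$. As $d\ge2$, we may take $y\notin B_1$ with $y_1$ tending to $x_1$ from either side, and find $u=\chi$. Thus $\inf_{B_{1/2}}u_j\to0$ along the subsequence, while $\sup_{B_{1/2}}u_j$ stays away from zero.

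\medskip
\emph{Case B: $(f_p)$ holds, but $(f^q)$ fails for every $q$.} By assumption, there are $q>1$ and $t_0>0$ such that \eqref{eq:gq} holds whenever $\lambda t\le t_0$. Put $\eps=(p-1)/(40q)$ and $\mu=6/5$. Below, constants depend only on $d,p,q$.

\emph{Choice of the order.} We use a selection in the spirit of \cite{PQS07}. Call a pair $(A,s)$, $A>0$, \emph{steep} if $g(\mu^sA)\ge s^{-\eps}g(A)$. For every $s$ there is a steep pair, since otherwise $g$ would be doubling and $f$ would satisfy some upper growth condition. Start with an arbitrarily small $s$. As long as there is a steep pair $(A',s/2)$ with $A\le A'\le\mu^{5s}A$, replace $(A,s)$ by it. This process terminates: otherwise the values of $A$ would converge in $(0,\infty)$, contradicting the continuity of $g$. We obtain arbitrarily small $s$, and $A>0$, with
\begin{equation}\label{eq:steep}
g(\mu^sA)\ge s^{-\eps}g(A),\qquad g(\mu^{5s}A)\le(2/s)^{10\eps}g(A).
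\end{equation}

\emph{The minimizer.} Let $E=B_\eta(2e_1)$ with $\eta\le1/100$, and $M=2.2^sA$. Let $0\le u\le M$ be a minimizer with datum $M\mathbf 1_E$. Define $P,t,t',L$ by
\[
g(t)=P=s(1-s)|E|g(A),\qquad t'=s^{-\eps/q}t,\qquad L=C_1s^{-10\eps/(p-1)}t,
\]
where $C_1$ is a large constant. For fixed $s$ we have $t\to0$ as $\eta\to0$. We choose $\eta$ so small that $8t'\le t_0$, $64L\le t_0$ and $2t'\le(1.25^s-\mu^s)A$.

Let $z=3e_1/8$ and $y\in E$. We have $0.99\le|x-y|\le3.01$ for $x\in B_1$. Moreover, $|x-y|\le1.76$ for $x\in B_{1/8}(z)$, and $|x-y|\ge2.2$ for $x\in B_{1/8}(-z)$. Thus \eqref{eq:steep} implies
\begin{equation}\label{eq:force}
\begin{aligned}
\T(M;x,E)&\le Cs^{-10\eps}P&&\text{in }B_1,\\
\T(M-2t';x,E)&\ge C^{-1}s^{-\eps}P&&\text{in }B_{1/8}(z),\\
\T(M;x,E)&\le CP&&\text{in }B_{1/8}(-z).
\end{aligned}
\end{equation}

First, we claim that $u\le L$ in $B_1$. Replace $u$ by $\min\{u,L\}$ in $B_1$. Only the interaction with $E$ can increase. For the decrease we count the points with $4\le|x-y|\le8^{1/s}$, where $u(y)=0$. By convexity and \eqref{eq:mass}, the energy changes by at most
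\[
\big(Cs^{-10\eps}P-C^{-1}g(L/8)\big)\int_{B_1}(u-L)_+.
\]
By \eqref{eq:gp}, the bracket is negative for large $C_1$. The claim follows.

Next, $g(8t')\le Cs^{-\eps(q-1)/q}P$. For small $s$, \eqref{eq:force} therefore gives $\T(u_{z,1/8}-2t';x)\ge K_1g(8t')$ in $B_{1/2}$. Since $u\ge0$ in $\Rd$, the term $g(m)$ in \eqref{eq:neg} is absent, and Lemma~\ref{lem:low} holds for every positive level. Hence $\sup_{B_{1/2}}u\ge t'/8$.

Finally, we apply Lemma~\ref{lem:DG} with $\Theta=1$ to $v=u_{-z,1/8}$, with $l=a=C_2t$, $b=8L$ and $\delta=0$. For small $s$, the choice of $\eps$, \eqref{eq:force} and \eqref{eq:mass} give
\[
g(8b)\le s^{-1/4}P,\qquad T\le CP+Cs\,g(16L)\le CP.
\]
For $x\in B_{1/2}$, the function $v$ vanishes where $32\le|x-y|\le64^{1/s}$. Thus $\T(l-v;x)\ge C^{-1}g(C_2t/64)$. By \eqref{eq:gp}, alternative (ii) holds for a large constant $C_2$. The conditions $a\le b$ and $g(8b)+T\le s^{-1}g(8a)$ hold for small $s$. Hence $\inf_{B_{1/2}}u\le2C_2t$.

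Altogether, $H_f(s)\ge s^{-\eps/q}/(16C_2)$ for arbitrarily small $s$, and we may take $\alpha=\eps/(2q)$.
\end{proof}

\begin{remark}\label{rem:flat}
Let $f'(t)=te^{-1/t}$. Then $(f_2)$ holds, but $tf'(t)/f(t)\to\infty$ as $t\to0$. If $m_*>0$, we have $\kappa\le2e^{s/m_*}$, and therefore $\Gamma(t)\le8t$ for $t\le m_*/(2s)$. Also $\Gamma(0)=0$. Theorem~\ref{thm:min} gives $H_f(s)\le8^N$ for $s\le8^{-N}$, and Corollary~\ref{cor}(iii) covers the remaining $s$. Thus $H_f$ is bounded, and Theorem~\ref{thm:iff} fails without its assumption at the origin.
\end{remark}

\begin{remark}\label{rem:weight}
The weight $s(1-s)$ in \eqref{eq:tail} is optimal already for $f(t)=t^2$. By the Poisson formula, the $s$-harmonic function in $B_1$ with radial exterior datum $\chi(|y|)$ is
\[
u(x)=\frac{2\sin(\pi s)}\pi(1-|x|^2)^s\int_1^\infty\chi(\rho)\frac{\rho^2}{\rho^2-|x|^2}\,\frac{\dd\rho}{\rho(\rho^2-1)^s}.
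\]
Take $\chi=A\mathbf 1_{(2,3)}-\mathbf 1_{(4,5)}$, with $A>0$ such that $u(0)=0$. The integral is then at least $C^{-1}\big(\frac9{9-|x|^2}-\frac{16}{16-|x|^2}\big)$. Hence $u\ge0$ in $B_1$, $\inf_{B_{1/2}}u=0$ and $\sup_{B_{1/2}}u\ge s(1-s)/C$, whereas $\int u_-(y)|y|^{-d-2s}\dd y\le C$.
\end{remark}

We close by showing that, without $(f_p)$, De Giorgi classes admit no bound of the supremum by any function of the infimum that is uniform in $s$. This is in contrast with Corollary~\ref{cor}(ii).

\begin{proposition}\label{prop:DG}
Let $d=1$ and $f(t)=t\log(e+t)$. There is $c>0$ such that for every $M\ge4$ there are $s\in(0,1)$ and a positive function $u\in G(B_1;3,c,s,f)$ with $\inf_{B_{1/2}}u=2$ and $\sup_{B_{1/2}}u\ge M$.
\end{proposition}

\begin{proof}
Note that $f(t)\ge t$ and that $(f^2)$ holds. Let $u$ be the continuous function that equals $-1/x$ on $[-1,-1/M]$, has slope $M^2$ on $[-1/M,1]$, and is locally constant outside $[-1,1]$. On $B_1$, the function $u$ is convex, $u'$ is Lipschitz, and $1\le u'\le u^2$.

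Let $z,r,R,\theta,l$ be as in Definition~\ref{def:DG}. Put $w=(u-l)_\pm$, $h=R-r$ and $\mu=R^{1-s}\le1$. We may assume that $B_r(z)\cap\{w>0\}=(\xi,\zeta)$ is not empty. Set
\[
X=\int_\xi^\zeta f(\mu u'),\qquad Y=\int_{B_R(z)}f(w/R^s).
\]
By Jensen's inequality and convexity, the first term in Definition~\ref{def:DG} is at most
\[
2(1-s)\int_0^{2R}\int_\xi^\zeta f(\tau^{1-s}u')\dd x\,\frac{\dd\tau}\tau\le8X.
\]
In the second term, the factor $f'$ is bounded by $C(M)$, and $|x-y|\ge w(x)/M^2$. For $s\ge1/2$, this term is therefore at most $C(M)(1-s)\int_\xi^\zeta w^{1-s}$. Since $w^{1-s}\le\mu+w/R^s$, it is at most $X+Y$ if $s$ is close to $1$, depending on $M$. It remains to prove $X\le C\theta^3Y$ with an absolute constant.

If $w=(u-l)_+$, then $u'(x)\le w(x+h)/h$ on $(\xi,\zeta)$ by convexity. Thus $X\le\theta^2Y$.

If $w=(l-u)_+$, let $\sigma\ge1$ be the slope of the chord of $u$ over $[\xi-h/2,\zeta]$. Then $w\ge\sigma h/2$ on $(\xi-h,\xi-h/2)$, and so
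\[
Y\ge(2\theta)^{-3}R\mu\sigma\log(e+\mu\sigma),\qquad X\le2R\mu\sigma\log(e+\mu u'(\zeta)).
\]
By convexity, $\sigma\ge(u(\zeta)-1)/2$, so that $u'(\zeta)\le9\sigma^2$. This gives the claim if $\mu\ge1/2$. If $\mu<1/2$, then $R<2^{-1/(1-s)}$. For $s$ close to $1$ we then have $u'(\zeta)\le\sigma+C(M)R\le2\sigma$, and the claim follows again.
\end{proof}

\end{document}
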